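\documentclass[12pt,a4paper]{amsart}
\usepackage[left=2.6cm,right=2.6cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\ASL}{\mathrm{ASL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\CC}{\mathbf{C}}

\title[A short proof of the radius~$1$ criterion]{A short proof of the radius~$1$ irreducibility criterion for lattices in products of trees}
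\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a group acting freely and transitively on the vertices of a product of two regular trees of degrees $d_1,d_2\geq 3$, with $2$-transitive local actions that contain the alternating group when the degree is at least~$7$. A theorem of P.-E.~Caprace asserts that such a group can be reducible only if $(d_1,d_2)$ belongs to an explicit list. We give a short proof of that theorem. It needs no classification of group factorizations, no classification of Cayley graphs and no computer search. It still depends on the Classification of the Finite Simple Groups.
\end{abstract}
\maketitle

\section{Introduction}

It has been known since the work of D.~Wise \cite{Wise} and of M.~Burger and S.~Mozes \cite{BM2} that a group whose Cayley graph is a product of two trees can be very far from a product of free groups: it can even be virtually simple. The first thing to decide about such a group is whether it is irreducible. This paper gives a short proof of a criterion of P.-E.~Caprace that often settles the question at a glance.

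Let $T_1,T_2$ be locally finite regular trees, and let $\Gamma\leq\Aut(T_1)\times\Aut(T_2)$ act \textbf{regularly}, that is, freely and transitively, on $VT_1\times VT_2$. One calls $\Gamma$ \textbf{reducible} if the kernels of its actions on $T_1$ and on $T_2$ generate a subgroup of finite index, and \textbf{irreducible} otherwise. The \textbf{local action} of a vertex-transitive group on a graph is the permutation group that a vertex stabilizer induces on the neighbours of that vertex. A permutation group of degree $d\geq3$ will be called \textbf{admissible} if it is $2$-transitive and, in case $d\geq7$, contains $\Alt(d)$. We write $\CC_n$ for the cyclic group of order $n$ and $\soc(F)$ for the socle of $F$.

\begin{thm}[{Caprace \cite[Theorem~1.2]{Cap}}]\label{thm:Main}
Suppose that $T_1,T_2$ have degrees $d_1\geq d_2\geq3$, and that $\Gamma\leq\Aut(T_1)\times\Aut(T_2)$ acts regularly on $VT_1\times VT_2$, with admissible local actions $F_1,F_2$. If $\Gamma$ is reducible, then one of the following holds.
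\begin{enumerate}[(i)]
\item $d_2=3$ and $d_1\in\{23,24,47\}$.
\item $d_2=4$, and for some divisor $n$ of $972$, either $d_1=12n-1$, or $d_1=6n$ and $n\geq2$.
\item $d_2=5$, $F_2\cong\CC_5\rtimes\CC_4$ and $d_1\in\{10,19,20,39,40,79\}$.
\item $d_2=5$, $\soc(F_2)\cong\Alt(5)$, and for some divisor $n$ of $768$, either $d_1=60n-1$, or $d_1=30n$ and $n\geq2$.
\item $d_2=6$, $\soc(F_2)\cong\Alt(5)$, and for some divisor $n$ of $200$, either $d_1=60n-1$, or $d_1=30n$ and $n\geq2$.
\item $d_2\geq6$ and, with $f=d_2!$ and $g=d_2!\,(d_2-1)!$,
$$d_1\in\Big\{\frac f2-1,\ \frac f2,\ f-1,\ \frac g4-1,\ \frac g4,\ \frac g2-1,\ \frac g2,\ g-1\Big\}.$$
\end{enumerate}
\end{thm}

For an application to random lattices, see Lazarovich--Levcovitz--Margolis \cite{LLM}.

We start as in \cite{Cap}. A reducible lattice yields a finite group $G$ acting regularly on a product $X_1\times X_2$ of finite graphs. Then $G=AB$ and $A\cap B=\{1\}$, where $A$ and $B$ are vertex stabilizers for $X_1$ and $X_2$, and the structure of such stabilizers is known. The argument in \cite{Cap} goes on to examine every way in which a minimal normal subgroup of $G$ can act on the two graphs. It calls on several classifications of factorizations of almost simple groups, on the tables of $2$-transitive groups, on the Li--Lu classification of cubic Cayley graphs \cite{LiLu}, and on a computer search.

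None of these is used here. We work instead with the smallest normal subgroup $D$ of $G$ that does not act freely on $VX_1$, and with its solvable radical $K$. The group $D$ is generated by two subgroups attached to the ends of an edge, and this severely restricts $D/K$. The odd part of $K$ is bounded by a Schur multiplier. Hence $D/K$ almost determines the odd part of $|VX_1|=|B|$, and comparing that number with the table of stabilizers does most of the remaining work. The consequences of the Classification of the Finite Simple Groups that we use are collected in Theorem~\ref{thm:Simple}.

This approach also avoids a difficulty in the original argument. In the proof of \cite[Lemma~3.8]{Cap}, a minimal example is divided by a normal subgroup $N$ acting freely on both graphs. The stabilizers in $G/N$ of the vertices of $(N\backslash X_1)\times(N\backslash X_2)$ have order $|N|$, so the quotient action is not regular and minimality does not apply to it. We make no induction, and treat such normal subgroups directly. Our finite statement, Theorem~\ref{thm:Finite}, allows one more graph for $X_1$ than \cite[Theorem~3.1]{Cap}. We do not decide whether that graph occurs, since it gives no new pair of degrees.

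Several ideas are borrowed. The passage to finite groups, and the use of the Liebeck--Praeger--Saxl theorem \cite{LPS} in this problem, are due to Caprace. The behaviour of normal subgroups in Lemmas~\ref{lem:Quotient} and~\ref{lem:D} is familiar from Praeger \cite{Pr} and Burger--Mozes \cite{BM1}, and $D$ is a finite analogue of the group $G^{(\infty)}$ of \cite{BM1}. Showing that chief factors are central because they are too small is a technique found in \cite{DFZ} and \cite{PXY}. Lemma~\ref{lem:Cubic} proves by hand a small part of the classification in \cite{LiLu}, using the same permutation representation.

\section{Preliminaries}

Graphs are simple and connected. For an integer $m$, we write $m_p$ for its $p$-part and $m_{2'}$ for its odd part. The last term of the derived series of a finite group $G$ is $G^{(\infty)}$, and $O^p(G)$ is the smallest normal subgroup of $p$-power index.

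\subsection{From lattices to finite groups}

\begin{lem}\label{lem:Quotient}
Let $G$ act vertex-transitively on a graph $X$ with $2$-transitive local action. If a normal subgroup $N$ has at least three orbits on $VX$, then $X\to N\backslash X$ is a covering of simple graphs.
\end{lem}
\begin{proof}
We must show that a vertex $v$ and its neighbours lie in pairwise distinct $N$-orbits. Otherwise, by $2$-transitivity, all neighbours of $v$ lie in one orbit. The same then holds at every vertex, and $N$ has at most two orbits.
\end{proof}

\begin{prop}\label{prop:Reduction}
Let $\Gamma$ be a reducible group as in Theorem~\ref{thm:Main}. Then some finite group $G$ acts faithfully on each of two graphs $X_1,X_2$, with local actions $F_1,F_2$, and regularly on $VX_1\times VX_2$.
\end{prop}
\begin{proof}
Let $K_i$ be the kernel of $\Gamma$ on $T_{3-i}$. Put $X_i=K_i\backslash T_i$ and $G=\Gamma/K_1K_2$. This finite group is regular on $VX_1\times VX_2$. For $y\in VT_{3-i}$ the group $\Gamma_y$ is regular on $VT_i$, so $|VX_i|=|\Gamma_y:K_i|\geq|F_{3-i}|\geq6$. Thus $T_i\to X_i$ is a covering, and the local action is unchanged. If $g\in\Gamma$ is trivial on $X_i$, then some element of $gK_i$ is a deck transformation fixing a vertex. That element is trivial on $T_i$, so $g\in K_1K_2$.
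\end{proof}

\subsection{Vertex stabilizers}

In this subsection and the next, $X$ is a finite graph of degree $d$, the group $G\leq\Aut(X)$ is vertex-transitive with admissible local action $F$, and $\{v,w\}$ is an edge. The kernel of $G_v\to F$ is denoted by $G_v^{[1]}$. If $F$ is not solvable, then $H\leq F\leq\widehat H$, where $(H,\widehat H)$ is $(\Alt(d),\Sym(d))$, or $(\PSL_2(5),\PGL_2(5))$ with $d=6$. We write $H_0\leq\widehat H_0$ for the stabilizers of a point in these two groups.

\begin{table}[ht]
\small
$$\begin{array}{c|c|l|l|l}
\text{Row}&d&G_v&|G_v|&L_v\\ \hline
1&3&\Sym(3),\ \Sym(3)\times\CC_2&6,\ 12&\CC_3\\
2&3&\Sym(4),\ \Sym(4)\times\CC_2&24,\ 48&\Alt(4)\\
3&4&\Alt(4),\ \Sym(4),\text{ or}&12,\ 24,&\CC_2^2\\
&&\Alt(4)\times\CC_3\leq G_v\leq\Sym(4)\times\Sym(3)&36,\ 72,\ 144&\\
4&4&\AGL_2(3),\ [3^5]\rtimes\GL_2(3)&432,\ 11664&\langle Q_8^{G_v}\rangle\\
5&5&(\CC_5\rtimes\CC_4)\times\CC_m,\ m\mid4&20,\ 40,\ 80&\CC_5\\
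6&5&\ASL_2(4)\leq G_v\leq\mathrm{A\Gamma L}_2(4),\text{ or}&960m,\ m\mid 6,&G_v^{(\infty)}\\
&&\CC_2^6\rtimes\mathrm{\Gamma L}_2(4)&23040&\\
7&6&\AGL_2(5)&12000&\ASL_2(5)\\
8&\geq5&H\leq G_v\leq\widehat H&|H|,\ 2|H|&H\\
9&\geq5&H\times H_0\leq G_v\leq\widehat H\times\widehat H_0&m|H||H_0|,\ m\mid4&H
\end{array}$$
\caption{Vertex stabilizers; $[3^5]$ stands for a group of order $3^5$}\label{tab:Stab}
\end{table}

\begin{thm}\label{thm:Stab}
The group $G_v$ appears in Table~\ref{tab:Stab}. For the second group of row~4, $G$ is transitive on $7$-arcs. In row~9 we have $G_v^{[1]}\cap G_w^{[1]}=\{1\}$.
\end{thm}
\begin{proof}
For $d=3,4,5,6$, see \cite{DM}, \cite{Po}, \cite{GF}, \cite{GHL} respectively, together with \cite{We}. Let $d\geq7$. Then $F$ has no normal subgroup $\PSL_n(q)$ acting on projective points, so $G_v^{[1]}\cap G_w^{[1]}=\{1\}$ by \cite[Theorems~1.3 and~2.3]{TW}. Thus $R=G_v^{[1]}$ embeds as a normal subgroup in $G_{v,w}/G_w^{[1]}$, which is $\Alt(d-1)$ or $\Sym(d-1)$. If $R$ is trivial we are in row~8. Otherwise $C=\mathrm C_{G_v}(R)$ contains $G_w^{[1]}$ and meets $R$ trivially, so it embeds as a non-trivial normal subgroup in $F$. Hence $G_v=CG_{v,w}$, and $G_v/C$ is a quotient of $G_{v,w}/G_w^{[1]}$. The inclusions $C\times R\leq G_v\leq G_v/R\times G_v/C$ give row~9.
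\end{proof}

In every row, $G_v$ has a smallest normal subgroup that is transitive on the neighbours of $v$. We call it $L_v$; it is shown in the last column. In rows~6--9 it is a perfect extension of a solvable group by $H$.

\begin{cor}\label{cor:Orders}
Put $q=|G_v|_{2'}$.
\begin{enumerate}[(i)]
\item If $|G_v|$ is a prime power or twice a prime power, then $|G_v|=6$.
\item Either $315$ divides $q$, or $q\in\{3,5,9,15,27,45,75,375,675,729\}$. If $q=9$, then $G_v$ contains $\Alt(4)\times\CC_3$. The values $27$ and $729$ occur only in row~4.
\item We have $|G_v|_2\leq16q$. If $q<15$, then $|G_v|_2\leq16$.
\end{enumerate}
\end{cor}
\begin{proof}
Inspect the table. For (iii) with $d\geq7$, use $(k!)_2\leq2^{k-1}\leq(k!)_{2'}$ for $k\geq6$.
\end{proof}

\subsection{Normal subgroups}

\begin{lem}\label{lem:D}
Let $D$ be the normal subgroup of $G$ generated by all $L_y$ with $y\in VX$.
\begin{enumerate}[(i)]
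\item $D=\langle L_v,L_w\rangle$. This group is edge-transitive, and it has either one orbit on $VX$ or two orbits forming a bipartition.
\item A normal subgroup of $G$ either contains $D$ or acts freely on $VX$.
\item In row~8, $L_v\cap L_w=(L_v)_w\cong H_0$. In row~9, $D_v\geq L_v\times(L_w)_v\cong H\times H_0$. In both rows, $|G_v:D_v|$ divides $4$.
\item $G/D$ is a $\{2,3\}$-group. In rows~1 and~5 it is a $2$-group.
\end{enumerate}
\end{lem}
\begin{proof}
(i) By connectedness, $\langle L_v,L_w\rangle$ is edge-transitive. It therefore contains every $L_y$.

(ii) If a normal subgroup $N$ is not free, then by connectedness some $N_y$ moves a neighbour of $y$. Since $F$ is primitive, $N_y$ is transitive on these neighbours, so $N\geq L_y$.

(iii) Note that $H_0$ is the only subgroup of index $2$ in $\widehat H_0$, and that its centralizer in $\widehat H_0$ is trivial. In row~8 the first fact gives $(L_v)_w=(L_w)_v$. In row~9 we have $G_v^{[1]}=\mathrm C_{G_v}(L_v)$. This group contains a copy of $H_0$ and acts faithfully on the neighbours of $w$. As $(L_v)_w$ centralizes it, we get $(L_v)_w\leq G_w^{[1]}$. By symmetry $(L_w)_v\leq G_v^{[1]}$, as required.

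(iv) By (i), $|G:D|$ divides $2|G_v:D_v|$. Now use (iii) and the table.
\end{proof}

\subsection{Facts on finite simple groups}

\begin{thm}\label{thm:Simple}
Let $S$ be a non-abelian finite simple group.
\begin{enumerate}[(i)]
\item {\upshape(Schreier's conjecture)} $\Out(S)$ is solvable.
\item {\upshape(See \cite{HL})} If no prime divisor of $|S|$ exceeds $5$, then $S$ is $\Alt(5)$, $\Alt(6)$ or $\UU_4(2)$.
\item {\upshape(Liebeck--Praeger--Saxl \cite[Corollary~5 and Table~10.7]{LPS})} Suppose that $S$ has a proper subgroup $L\cong\Alt(d)$ with $d\geq7$, and that no prime divisor of $|S|$ exceeds $d$. Then either $S=\Alt(c)$ and $L$ is the alternating group on $d$ of the $c$ points, or $(S,d)$ appears in the lower part of Table~\ref{tab:Simple}.
\end{enumerate}
\end{thm}

\begin{table}[ht]
$$\begin{array}{c|c|c|c|c}
S&|S|&\text{Order of multiplier}&d&|S:L|_{2'}\\ \hline
\Alt(5)&2^2\cdot3\cdot5&2&&\\
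\Alt(6)&2^3\cdot3^2\cdot5&6&&\\
\UU_4(2)&2^6\cdot3^4\cdot5&2&&\\ \hline
\UU_3(5)&2^4\cdot3^2\cdot5^3\cdot7&3&7&25\\
\UU_4(3)&2^7\cdot3^6\cdot5\cdot7&36&7&81\\
\mathrm{PSp}_4(7)&2^8\cdot3^2\cdot5^2\cdot7^4&2&7&5\cdot7^3\\
\Sp_6(2)&2^9\cdot3^4\cdot5\cdot7&2&7,\ 8&9,\ 9\\
\POm_8^+(2)&2^{12}\cdot3^5\cdot5^2\cdot7&4&7,\ 8,\ 9&135,\ 135,\ 15
\end{array}$$
\caption{Small simple groups and their Schur multipliers}\label{tab:Simple}
\end{table}

The numerical data in Table~\ref{tab:Simple}, and the following facts, are in \cite{Atlas}. The first three groups have outer automorphism groups of order $2$ or $4$. The group $\Aut(\UU_4(2))$ is the Weyl group of type $E_6$. There are three classes of subgroups of order $3$ in $\UU_4(2)$, whose generators have traces $-3$, $0$, $3$ in the $6$-dimensional reflection representation. The group $\Sp_6(2)$ contains $\UU_4(2)$. The Sylow $7$-subgroups of $\POm_8^+(2)$ are self-centralizing.

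\begin{lem}\label{lem:Small}\leavevmode
\begin{enumerate}[(i)]
\item $\Alt(4)\times\CC_3$ does not embed in $\Aut(\Alt(6))$, nor $\AGL_2(3)$ in $\Aut(\UU_4(2))$.
\item In $\UU_4(2)$ and in $\Sp_6(2)$, any two copies of $\CC_3^2$ contain conjugate subgroups of order $3$.
\item In $\POm_8^+(2)$, a copy of $\Alt(8)$ lies in at most one copy of $\Alt(9)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first group is generated by $3$-elements, so it would lie in $\Alt(6)$, which has no element of order $6$. A faithful complex representation of $\AGL_2(3)$ involves all eight non-trivial characters of the translation group, so its dimension exceeds $6$.

(ii) By Sylow's theorem it suffices to treat $\UU_4(2)$. For $t=-3,0,3$, the number $(6+8t)/9$ is not the dimension of a fixed space. So every $\CC_3^2$ meets at least two of the three classes.

(iii) Let $P$ be a Sylow $7$-subgroup of $\Alt(8)$. Its normalizer has order $21$ in $\Alt(8)$, order $42$ in $\Alt(9)$, and order at most $42$ in $\POm_8^+(2)$. So the copy of $\Alt(9)$ is generated by $\Alt(8)$ and the full normalizer of $P$.
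\end{proof}

\section{Finite groups acting regularly on a product of two graphs}

By Proposition~\ref{prop:Reduction}, it is enough to establish the following.

\begin{thm}\label{thm:Finite}
Let a finite group $G$ act faithfully on each of two graphs $X_1,X_2$ of degrees $d_1\geq d_2\geq3$, with admissible local actions $F_1,F_2$, and regularly on $VX_1\times VX_2$. Then $X_1$ is $\mathbf K_{d_1+1}$, or $\mathbf K_{d_1,d_1}$, or $\mathbf K_{d_1+1,d_1+1}$ minus a perfect matching. Moreover, one of the conditions (i)--(vi) of Theorem~\ref{thm:Main} holds.
\end{thm}

\subsection{Notation and conventions}

We keep the hypotheses of Theorem~\ref{thm:Finite} throughout. We also assume that $|\soc(F_1)|\geq|\soc(F_2)|$. This is automatic if $d_1>d_2$. If $d_1=d_2$, we may swap the factors, since the conclusion will then be a contradiction.

Fix an edge $\{v,w\}$ of $X_1$ and an edge $\{u,u'\}$ of $X_2$. Put $A=G_v$ and $B=G_u$. Then $B$ is regular on $VX_1$ and $A$ is regular on $VX_2$, so
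$$|VX_1|=|B|,\qquad|VX_2|=|A|,\qquad|G|=|A||B|.$$
No non-trivial element of $A$ is conjugate to an element of $B$, and no prime divisor of $|G|$ exceeds $d_1$. Let $D_i$ be the subgroup given by Lemma~\ref{lem:D} for $X_i$. We abbreviate $D=D_1$ and $d=d_1$. ``Row'' always refers to Table~\ref{tab:Stab}.

\subsection{The local action $F_1$ is not solvable}

\begin{lem}\label{lem:Cubic}
Neither $A$ nor $B$ has order $6$. If $B$ is in row~1, then $G$ is solvable.
\end{lem}
\begin{proof}
We begin with an observation.

\smallskip
$(*)$ \emph{Let $\Sym(3)$ act regularly on six points, let $z$ be one of its involutions, and let $\tau\in\Sym(6)$ commute with $z$ and satisfy $\tau^2\in\langle z\rangle$. Then $|\langle\Sym(3),\tau\rangle|$ divides $48$.}

\smallskip
Indeed, after applying an outer automorphism of $\Sym(6)$, the subgroup becomes $\Sym(\{1,2,3\})$ and $z=(1\,2)$. The generated group then preserves $\{1,2,3,\tau(3)\}$, and induces a group of order at most $2$ on the other points.

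Let $B$ be in row~1. Put $C=G_{u,u'}$, and let $E$ be the stabilizer of the edge $\{u,u'\}$. Then $|E:C|=2$ and $G=\langle B,E\rangle$. View $G$ as a permutation group on $VX_1$, where $B$ is regular. If $|B|=6$, then $(*)$ shows that $|A|$ divides $8$, which is impossible. Symmetrically, $|A|\neq6$.

Now let $|B|=12$. Write $B=\langle x\rangle\rtimes C$ with $x$ of order $3$, and let $b\in C$ be the central involution of $B$. It is not central in $G$, since it fixes $u$; so $E$ does not centralize $b$. The group $E$ has order $8$ and preserves one of the three $C$-orbits. Hence some involution $\tau\in E\setminus C$ fixes a point $\omega$. Write $\bar c=\tau c\tau$ for $c\in C$, and put $a=\bar b$ and $z=ab$. Both $a$ and $z$ invert $x$.

Label the point $cx^i\omega$ by $(c,i)\in C\times\mathbf Z/3$. Then $x$ preserves the first coordinate, and
$$\tau(c,i)=(\bar c\,c_i,\sigma(i))$$
for some $c_i\in C$ and some permutation $\sigma$, with $c_0=1$ and $\sigma(0)=0$. As $\tau^2=1$, we have $c_{\sigma(i)}=\bar c_i$.

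Suppose that all $c_i$ lie in $\langle z\rangle$. Then $J=\langle x,z,\tau\rangle$ preserves the two six-point sets $\langle z\rangle\times\mathbf Z/3$ and $a\langle z\rangle\times\mathbf Z/3$, and $(*)$ applies to each. So $J$ is solvable. Since $a\tau a=z\tau$, the element $a$ normalizes $J$, and $G=J\langle a\rangle$ is solvable.

Otherwise $\sigma(i)=-i$ and $\{c_1,c_{-1}\}=\{a,b\}$. Replacing $x$ by $x^{-1}$ if needed, we get $c_1=a$, and $\tau$ is completely determined.

We have thus shown that, up to isomorphism, at most one non-solvable group of degree $12$ is generated by a regular subgroup $B\cong\Sym(3)\times\CC_2$ and a group $E>C$ of order $8$ not centralizing $b$. But $\PGL_2(11)$, acting on the projective line, is such a group. Take for $B$ a dihedral maximal subgroup of order $12$ in $\PSL_2(11)$; it is regular because the point stabilizers in $\PSL_2(11)$ have order $55$. Take for $E$ a Sylow $2$-subgroup of $\mathrm N_{\PGL_2(11)}(C)\cong\Sym(4)$ whose centre is not $\langle b\rangle$. So if $G$ were not solvable, we would have $|A|=1320/12=110$, which is not in Table~\ref{tab:Stab}.
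\end{proof}

\begin{lem}\label{lem:NonSolvable}
The group $G$ is not solvable. In particular $d\geq5$, and $B$ is not in row~1.
\end{lem}
\begin{proof}
Suppose that $G$ is solvable, and let $y\in VX_i$. By Lemma~\ref{lem:D}(ii), $[D_i,D_i]$ is free on $VX_i$, so $L_y$ is abelian. Thus $A$ and $B$ lie in rows~1, 3 or~5, and $L_y$ is a $p$-group, with $p=3$, $2$ or $5$ respectively.

The group $D_i$ has at most two orbits on $VX_i$, so it is not a $p$-group, by Corollary~\ref{cor:Orders}(i) and Lemma~\ref{lem:Cubic}. Hence $\{1\}\neq O^p(D_i)\neq D_i$. Choose a chief factor $U=O^p(D_i)/M$ of $G$. Its order is prime to $p$ and divides $|VX_i|$. It is not centralized by $D_i$: otherwise it would be a direct factor of $D_i/M$, which is generated by $p$-elements. By Lemma~\ref{lem:D}(ii) applied to $\mathrm C_G(U)$, the group $G_y$ embeds in $\Aut(U)$.

If $G_y$ is in row~3, then $|U|\in\{3,5,9\}$ and $\Aut(U)$ contains no $\Alt(4)$. So $A$ and $B$ lie in rows~1 or~5, and $D_1=D_2=O^2(G)$ by Lemma~\ref{lem:D}(iv). Now $O^p(D_i)$ is free on both vertex sets, so $|U|$ also divides the order of $G_y=(\CC_p\rtimes\CC_{p-1})\times\CC_m$, where $m\mid p-1$. Thus $U$ is a $2$-group and $|U|\leq(p-1)m\leq2^{p-1}$. Since $p$ divides $|\Aut(U)|$, both inequalities are equalities. Then $G_y$ has an element of order $2p$. But $\GL_2(2)$ has no element of order $6$, and $\GL_4(2)\cong\Alt(8)$ has none of order $10$.

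The last assertions follow from Burnside's $p^aq^b$ theorem and Lemma~\ref{lem:Cubic}.
\end{proof}

\begin{lem}\label{lem:Free}
Let $N$ be a normal subgroup of $G$ not containing $D$. Then $N$ is free on $VX_1$ and on $VX_2$. Hence $|N|$ divides both $|A|$ and $|B|$, and both $A$ and $B$ embed in $G/N$.
\end{lem}
\begin{proof}
The group $N$ is free on $VX_1$, so $A$ embeds in $G/N$. Since $5$ divides $|A|$, Lemma~\ref{lem:D}(iv) shows that $N$ does not contain $D_2$.
\end{proof}

\begin{lem}\label{lem:F20}
The group $A$ is not in row~5.
\end{lem}
\begin{proof}
Suppose that it is. Then $|\soc(F_2)|\leq5$, and $d_2\leq4$ because $G$ is not a $\{2,5\}$-group. Thus $|G|_5=5$, so a non-abelian chief factor $S$ of $G$ is one of the three simple groups of Theorem~\ref{thm:Simple}(ii). The order of $N=\mathrm C_G(S)$ is prime to $5$, so $N\not\geq D$. By Lemma~\ref{lem:Free}, $N$ is a $2$-group, and $A$ and $B$ embed in $\Aut(S)$. It follows that $|B|_{2'}=|G|_3=|S|_3$. Corollary~\ref{cor:Orders}(ii) and Lemma~\ref{lem:Small}(i) leave only $S=\Alt(5)$.

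Hence $|A|=20$ and $|N|\leq4$. Being generated by $5$-elements, $D$ centralizes $N$ and is a perfect central extension of $\Alt(5)$. Since $|B|_{2'}=3$ and $B$ is not in row~1, we have $O^2(B)\cong\Alt(4)$. This subgroup lies in $D$, as $G/D$ is a $2$-group. So $D\not\cong\SL_2(5)$, and $D\cong\Alt(5)$. Now $D$ is not free on $VX_2$, so it has at most two orbits there, each of size at most $5$. This contradicts $|VX_2|=20$.
\end{proof}

\subsection{The quotient of $D$ by its solvable radical}

We now know that $A$ is in one of rows~6--9. Put $H=\soc(F_1)$. The group $D=\langle L_v,L_w\rangle$ is perfect and $G/D$ is solvable, so $D=G^{(\infty)}$. Let $K$ be the solvable radical of $D$, and set
$$S=D/K,\qquad n=|D:KD_v|.$$
Lemma~\ref{lem:Free} applies to $K$, so we may regard $D_v$ and $D_w$ as subgroups of index $n$ in $S$. If $\varepsilon\in\{1,2\}$ is the number of $D$-orbits on $VX_1$, then
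\begin{equation}\label{eq:Count}
|B|=|VX_1|=\varepsilon\,n\,|K|.
\end{equation}

\begin{lem}\label{lem:Top}
One of the following holds, and in either case $S$ is a chief factor of $G$.
\begin{enumerate}[(a)]
\item $S$ is simple.
\item $S=L_v\times L_w\cong H\times H$, with $n=d$ and $\varepsilon=2$.
\end{enumerate}
\end{lem}
\begin{proof}
We first check that $S$ is a direct product of simple groups. Let $U$ be a minimal normal subgroup of $G/K$ properly contained in $S$, with $m$ simple factors. By Lemma~\ref{lem:Free}, $|U|$ divides $|A|$, so $p^m$ divides $|A|$ for some prime $p\geq5$. This gives $m\leq3$ if $d\leq6$, and $m\leq d/2$ if $d\geq7$. So $L_v$ and $L_w$ normalize each factor. Being perfect, they induce inner automorphisms on $U$, by Theorem~\ref{thm:Simple}(i). Thus $S$ induces inner automorphisms on its socle. As the socle has trivial centralizer, it is all of $S$.

\begin{claim*}
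Let $Q$ be a maximal normal subgroup of $D$. If $F_i$ is not solvable and $Q$ is not free on $VX_i$, then $Q\geq L_y$ for some $y\in VX_i$, and $D/Q\cong\soc(F_i)$.
\end{claim*}

Indeed, $D_i=G^{(\infty)}=D$. Some $Q_y$ moves a neighbour of $y$, and then so does $[Q_y,L_y]\leq Q\cap L_y$. Hence $L_y/(Q\cap L_y)$ is solvable as well as perfect, so it is trivial. Thus $D/Q$ is an image of $L_{y'}$ for a neighbour $y'$ of $y$, and the claim follows.

\medskip\noindent
\textbf{Case (1).} \emph{Some maximal normal subgroup of $D$ is not free on $VX_1$.}

\smallskip
By the claim and conjugation in $G$, there are maximal normal subgroups $Q\geq L_w$ and $Q'\geq L_v$ of $D$, necessarily distinct. They are unique: the quotient of $D$ by the normal closure of $L_w$ in $D$ is an image of $L_v$, which has only one maximal normal subgroup. Since $G$ is generated by $D$ and the stabilizer of $\{v,w\}$, it permutes $Q$ and $Q'$ transitively. So $Q\cap Q'$ is normal in $G$, and hence free on $VX_1$. It follows that $L_v\cong D/Q\cong H$. Thus $A$ is in row~8 or~9, and $|A|\leq4|H|^2/d<|H|^2$.

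The centralizer of $(Q\cap Q')/K$ in $S$ is normal in $G/K$ and has order $|H|^2$. By Lemma~\ref{lem:Free} it equals $S$. So $Q\cap Q'=K$ and $S=L_v\times L_w$. The proper subgroup $D_v$ contains the maximal subgroup $L_v\times(L_w)_v$, so $n=d$. Finally $\varepsilon=2$, as $L_v$ and $L_w$ are not conjugate in $D$. This is (b).

\medskip\noindent
\textbf{Case (2).} \emph{Every maximal normal subgroup $Q$ of $D$ is free on $VX_1$.}

\smallskip
Then $D_v$ embeds in each $D/Q$. Call $Q$ \emph{split} if this embedding is onto. In that event $D_v$ is simple, so $D_v=L_v$ and $A$ is in row~8.

At most one $Q$ is split. Indeed, if $Q\neq Q'$ were both split, the images of $L_v$ and $L_w$ in $D/Q\times D/Q'$ would be the graphs of two isomorphisms that agree on the image of $L_v\cap L_w$. An automorphism of $H$ fixing $H_0$ pointwise is induced by a permutation of the $d$ points centralizing $H_0$, and is therefore trivial. So the two graphs would coincide, whereas they generate the product.

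Suppose that $S$ is not simple. Choose $Q$, split if possible, and choose $Q'\neq Q$. Then $Q$ is free on $VX_2$. If $Q$ is split, this follows from Lemma~\ref{lem:Free}, since $Q$ is normal in $G$ by uniqueness. If not, note that $Q$ is not solvable and $|Q|$ divides $|B|$. So $|B|$ has at least three prime divisors, and $F_2$ is not solvable. As $|D/Q|>|H|\geq|\soc(F_2)|$, the claim shows that $Q$ is free on $VX_2$.

Since $Q$ maps onto $D/Q'$, the order of the simple group $D/Q'$ divides $|A|$. Moreover $D/Q'$ contains $D_v$ properly. In rows~8 and~9 this gives a proper subgroup of index at most $4$, which is impossible. In rows~6 and~7, Theorem~\ref{thm:Simple}(ii) gives $|D/Q'|\leq360<|L_v|$, again impossible. So (a) holds.
\end{proof}

In particular $A$ is not in row~7, since $\ASL_2(5)$ is not simple and embeds in none of the groups of Theorem~\ref{thm:Simple}(ii).

\subsection{The odd part of the radical}

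\begin{lem}\label{lem:Odd}
The group $K$ has a normal Sylow $2$-subgroup $P$, and $Z=K/P$ is central in $D/P$. Thus $Z$ is a quotient of the Schur multiplier of $S$. Its exponent divides $n$, and
\begin{equation}\label{eq:Odd}
|B|_{2'}=n_{2'}\,|Z|.
\end{equation}
\end{lem}
\begin{proof}
Let $U$ be a chief factor of $G$ inside $K$, of order $r^m$ with $r$ an odd prime. Suppose that $D$ does not centralize $U$. By Lemma~\ref{lem:Free}, $A$ embeds in $\GL_m(r)$ and $r^m$ divides $|A|$. Hence $m\leq m(m-1)/2$, so $m\geq3$. This leaves only rows~8 and~9, with $H=\Alt(d)$.

In these rows $A$ contains $\Alt(4)^j$, where $j=\lfloor d/4\rfloor$ and $j=\lfloor d/4\rfloor+\lfloor(d-1)/4\rfloor$ respectively. Diagonalize the product of the $j$ Klein four-groups on $U$. A character that is non-trivial on exactly $t\geq1$ of them has $3^t\geq3t$ conjugates under $\Alt(4)^j$. Each four-group acts non-trivially, so $m\geq3j$. On the other hand, for $k\geq4$ the exponent of $r$ in $k!$ is less than $3\lfloor k/4\rfloor$: it is at most $2$ for $k\leq7$, and at most $(k-1)/2$ in general. So $m<3j$, a contradiction.

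Thus $D$ centralizes all these chief factors. It follows that $K$ has a normal $r$-complement for every odd prime $r$, and $P$ is the intersection of these complements. Moreover $Z$ lies in the hypercentre of $D/P$, which is the centre because $D$ is perfect. The subgroup $Z\times D_v$ has index $n$ in $D/P$. The transfer $D/P\to Z$ associated with its projection onto $Z$ sends $z\in Z$ to $z^n$, and it is trivial since $D$ is perfect. Finally, \eqref{eq:Odd} follows from \eqref{eq:Count}.
\end{proof}

\subsection{If $S$ is simple then it is alternating}

\begin{lem}\label{lem:Alt}
If $S$ is simple, then $K$ is a $2$-group and $S\cong\Alt(n)$, with $D_v$ as a point stabilizer. Moreover $n=d+1$ or $n=d=6$.
\end{lem}
\begin{proof}
We have $n>1$, since otherwise $|B|$ would be a power of $2$ by Lemma~\ref{lem:Odd}. Also, $B$ embeds in $\Aut(S)$, by Lemma~\ref{lem:Free} applied to $\mathrm C_G(S)$. We go through the groups allowed by Theorem~\ref{thm:Simple}, comparing \eqref{eq:Odd} with Corollary~\ref{cor:Orders}(ii). One configuration arises twice, and we exclude it first.

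\smallskip
$(**)$ \emph{If $S$ is $\UU_4(2)$ or $\Sp_6(2)$, we cannot have $|A|_3=|B|_{2'}=9$.}

\smallskip
Otherwise $|G|_3=|S|_3$, so the Sylow $3$-subgroups of $A$ and $B$ lie in $D$. They are isomorphic to $\CC_3^2$, and $K$ is a $2$-group by Lemma~\ref{lem:Odd}. By Lemma~\ref{lem:Small}(ii), $A$ and $B$ have subgroups of order $3$ with conjugate images in $S$. By Sylow's theorem these subgroups are conjugate in $D$, which is impossible.

\medskip\noindent
\textbf{Case (1).} \emph{$d\leq6$.}

\smallskip
As $n>1$, the group $S$ is $\Alt(6)$ or $\UU_4(2)$. If $S=\Alt(6)$, then $D_v\cong\Alt(5)$ and $n=6$. A non-trivial $Z$ would give $|B|_{2'}=9$, contrary to Lemma~\ref{lem:Small}(i). So the lemma holds here.

If $S=\UU_4(2)$, then $Z$ is trivial. We have $|A|_3\leq9$, since otherwise $D_v$ would contain $\Alt(6)\times\Alt(5)$, whereas $|S|_5=5$. As $15$ divides $|D_v|$, either $|B|_{2'}=27$ or $|A|_3=|B|_{2'}=9$. These are excluded by Lemma~\ref{lem:Small}(i) and by $(**)$.

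\medskip\noindent
\textbf{Case (2).} \emph{$d\geq7$ and $S=\Alt(c)$.}

\smallskip
Each of $L_v$ and $L_w$ is the alternating group on a set of $d$ points. By Bertrand's postulate $c\leq2d-2$, so the centralizer of $L_v$ contains no $\Alt(d-1)$. By Lemma~\ref{lem:D}(iii), $A$ is in row~8 and $L_v\cap L_w\cong\Alt(d-1)$. The two sets therefore share $d-1$ points. Since $L_v$ and $L_w$ generate $S$, we get $c=d+1=n$. The multiplier of $S$ has order $2$, so the lemma holds here too.

\medskip\noindent
\textbf{Case (3).} \emph{$(S,d)$ is in the lower part of Table~\ref{tab:Simple}.}

\smallskip
None of these five groups contains $\Alt(7)\times\Alt(6)$: the first four by their orders, and the last because its Sylow $7$-subgroups are self-centralizing. So $A$ is in row~8, and $n_{2'}$ is given by the last column of Table~\ref{tab:Simple}. By Lemma~\ref{lem:Odd}, $Z$ is trivial unless $S=\UU_4(3)$, where $|Z|$ divides $9$. Corollary~\ref{cor:Orders}(ii) leaves three possibilities.

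The first is $S=\Sp_6(2)$, which is excluded by $(**)$. The second is $S=\POm_8^+(2)$ with $d=9$. Then $L_v$ and $L_w$ have the same image in $S$ by Lemma~\ref{lem:Small}(iii), although they generate $S$.

The third is $S=\UU_4(3)$ with $|Z|=9$ and $|B|_{2'}=729$. Then $G$ is transitive on the $7$-arcs of $X_2$, which has degree $4$. The number $|A|/|K|$ of $K$-orbits on $VX_2$ is a multiple of $35$ and is at most $7!/9=560$. By Lemma~\ref{lem:Quotient}, the graph $K\backslash X_2$ is $7$-arc-transitive of degree $4$. By Tutte's inequality \cite[Lemma~4.1.3]{GR}, an $s$-arc-transitive graph of degree at least $3$ has girth at least $2s-2$. So $K\backslash X_2$ has at least $2(1+3+\dots+3^5)=728$ vertices, a contradiction.
\end{proof}

\subsection{The radical is trivial}

\begin{lem}\label{lem:Trivial}
We have $K=\{1\}$.
\end{lem}
\begin{proof}
We first show that $K$ is a $2$-group, and that no non-trivial quotient $K/M$, with $M$ normal in $G$, is central in $D/M$.

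In case (b) of Lemma~\ref{lem:Top}, suppose that $K/M$ is central. The image of $L_v$ in $D/M$ is then the derived group of the normal subgroup $L_vK/M$, so it is normal. Hence $|D/M|\leq|L_v||L_w|$ and $M=K$. Taking $M=P$ shows that $K$ is a $2$-group.

In case (a), $K$ is a $2$-group by Lemma~\ref{lem:Alt}. If $K/M$ were central and non-trivial, $D/M$ would be the double cover of $\Alt(n)$, in which double transpositions lift only to elements of order $4$. This is impossible, since $D_v$ maps isomorphically onto $\Alt(n-1)$.

Now suppose that $K\neq\{1\}$, and let $U=K/M$ be a chief factor of $G$. The $2$-group $K$ centralizes $U$ and $D$ does not, so the chief factor $S$ acts faithfully on $U$. In particular $|U|\geq16$, as $5$ divides $|S|$. By \eqref{eq:Count}, $|B|_{2'}=n_{2'}$, and $\varepsilon n_2|U|$ divides $|B|_2$.

If $n<15$, Corollary~\ref{cor:Orders} gives $|U|=16$, $\varepsilon=1$ and $n\in\{3,5,9\}$. As $\varepsilon=1$, we are in case (a), where $n\geq6$. So $S=\Alt(9)$, which is larger than $\GL_4(2)$.

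If $n\geq15$, then $S$ contains $\Alt(n)$, and hence an elementary abelian $3$-group of rank $\lfloor n/3\rfloor$. Thus $|U|\geq4^{\lfloor n/3\rfloor}>16n\geq|B|_2$, by Corollary~\ref{cor:Orders}(iii). This is again a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:Finite} and~\ref{thm:Main}}

\begin{proof}[Proof of Theorem~\ref{thm:Finite}]
By Lemmas~\ref{lem:Top}, \ref{lem:Alt} and~\ref{lem:Trivial}, we have $|B|=|VX_1|=\varepsilon n$ with $n\in\{d,d+1\}$. If $\varepsilon=1$, then $X_1=\mathbf K_{d+1}$. If $\varepsilon=2$, then $X_1$ is bipartite with sides of size $n$, so it is $\mathbf K_{d,d}$, or $\mathbf K_{d+1,d+1}$ minus a perfect matching. In that case the subgroup $G^+$ preserving the sides meets $B$ in a subgroup of index $2$. Therefore
\begin{equation}\label{eq:Final}
d=|B|-1,\quad\text{or}\quad d\in\Big\{\frac{|B|}2,\ \frac{|B|}2-1\Big\}\text{ and $B$ has a subgroup of index $2$.}
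\end{equation}

Two bipartite cases must be discarded. The first is $d_2=3$ with $B\cong\Sym(4)$. The normal four-groups of $G_u$ and $G_{u'}$ are distinct, since otherwise they would be normal in $G$. So they generate $G_{u,u'}$, and $B\leq\langle L_u,L_{u'}\rangle$. As $\Alt(4)$ has no subgroup of index $2$, we get $B\leq G^+$, a contradiction.

The second is $B\cong\CC_5\rtimes\CC_4$ with $d=9$. Here $B$ is transitive on the ten pairs of the deleted matching, so some involution of $B$ preserves a pair. That involution is a square, so it lies in $G^+$ and fixes both vertices of the pair. This contradicts the regularity of $B$.

It remains to substitute the orders from Table~\ref{tab:Stab} into \eqref{eq:Final}.
\begin{itemize}
\item If $d_2=3$, then $|B|\in\{24,48\}$ by Lemma~\ref{lem:NonSolvable}, and we obtain (i).
\item If $d_2=4$, then $|B|=12k$ with $k\mid972$. For odd $k$, the group $B$ is $\Alt(4)$ or $\Alt(4)\times\CC_3$ and has no subgroup of index $2$. We obtain (ii).
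\item If $F_2\cong\CC_5\rtimes\CC_4$, then $|B|\in\{20,40,80\}$, and we obtain (iii).
\item If $\soc(F_2)\cong\Alt(5)$, then $|B|=60k$, where $k\mid768$ if $d_2=5$ and $k\mid200$ if $d_2=6$. The number $k$ is odd only for $B\cong\Alt(5)$. We obtain (iv) or (v).
\item Otherwise $d_2\geq6$ and $|B|\in\{f/2,f,g/4,g/2,g\}$, in the notation of (vi). The groups of order $f/2$ and $g/4$ are perfect, and we obtain (vi).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Apply Theorem~\ref{thm:Finite} to the group provided by Proposition~\ref{prop:Reduction}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM1} M.~Burger and S.~Mozes, \emph{Groups acting on trees: from local to global structure}, Publ. Math. IH\'ES \textbf{92} (2000), 113--150.

\bibitem{BM2} M.~Burger and S.~Mozes, \emph{Lattices in product of trees}, Publ. Math. IH\'ES \textbf{92} (2000), 151--194.

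\bibitem{Cap} P.-E.~Caprace, \emph{A radius $1$ irreducibility criterion for lattices in products of trees}, Ann. H. Lebesgue \textbf{5} (2022), 643--675. References are to the version of arXiv:1808.07657 dated August 10, 2021.

\bibitem{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Clarendon Press, Oxford, 1985.

\bibitem{DM} D.~\v Z.~Djokovi\'c and G.~L.~Miller, \emph{Regular groups of automorphisms of cubic graphs}, J. Combin. Theory Ser. B \textbf{29} (1980), 195--230.

\bibitem{DFZ} J.-L.~Du, Y.-Q.~Feng and J.-X.~Zhou, \emph{Pentavalent symmetric graphs admitting vertex-transitive non-abelian simple groups}, European J. Combin. \textbf{63} (2017), 134--145.

\bibitem{GR} C.~Godsil and G.~Royle, \emph{Algebraic graph theory}, Graduate Texts in Mathematics 207, Springer, 2001.

\bibitem{GF} S.-T.~Guo and Y.-Q.~Feng, \emph{A note on pentavalent $s$-transitive graphs}, Discrete Math. \textbf{312} (2012), 2214--2216.

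\bibitem{GHL} S.-T.~Guo, X.-H.~Hua and Y.-T.~Li, \emph{Hexavalent $(G,s)$-transitive graphs}, Czechoslovak Math. J. \textbf{63} (2013), 923--931.

\bibitem{HL} B.~Huppert and W.~Lempken, \emph{Simple groups of order divisible by at most four primes}, Proc. F. Scorina Gomel State Univ. \textbf{16} (2000), 64--75.

\bibitem{LLM} N.~Lazarovich, I.~Levcovitz and A.~Margolis, \emph{Counting lattices in products of trees}, arXiv:2202.00378.

\bibitem{LiLu} J.~J.~Li and Z.~P.~Lu, \emph{Cubic $s$-arc transitive Cayley graphs}, Discrete Math. \textbf{309} (2009), 6014--6025.

\bibitem{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, \emph{Transitive subgroups of primitive permutation groups}, J. Algebra \textbf{234} (2000), 291--361.

\bibitem{PXY} J.~Pan, B.~Xia and F.~Yin, \emph{$2$-Arc-transitive Cayley graphs on alternating groups}, arXiv:2103.14784.

\bibitem{Po} P.~Poto\v cnik, \emph{A list of $4$-valent $2$-arc-transitive graphs and finite faithful amalgams of index $(4,2)$}, European J. Combin. \textbf{30} (2009), 1323--1336.

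\bibitem{Pr} C.~E.~Praeger, \emph{An O'Nan--Scott theorem for finite quasiprimitive permutation groups and an application to $2$-arc transitive graphs}, J. London Math. Soc. (2) \textbf{47} (1993), 227--239.

\bibitem{TW} V.~I.~Trofimov and R.~M.~Weiss, \emph{Graphs with a locally linear group of automorphisms}, Math. Proc. Cambridge Philos. Soc. \textbf{118} (1995), 191--206.

\bibitem{We} R.~Weiss, \emph{Groups with a $(B,N)$-pair and locally transitive graphs}, Nagoya Math. J. \textbf{74} (1979), 1--21.

\bibitem{Wise} D.~T.~Wise, \emph{Non-positively curved squared complexes, aperiodic tilings, and non-residually finite groups}, Ph.D. thesis, Princeton University, 1996.

\end{thebibliography}

\end{document}
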